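\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{lmodern,microtype}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Esp}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\dom}{dom}
\newcommand{\law}{\mathrm{law}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\mX}{\mathcal X}
\newcommand{\sX}{\widetilde{\mathcal X}^{\Delta}}
\newcommand{\sV}{V_{\Delta}}
\newcommand{\Lop}{\mathrm L}
\newcommand{\fp}{\mathfrak p}
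\newcommand{\ft}{\mathfrak t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\rd}{\mathrm d}
\newcommand{\vd}{\,\mathrm d}

\title[A short proof of the STMCA convergence rate]{A Short Proof of the Convergence Rate of Space-Time Markov Chains on Metric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Anagnostakis's theorem on the path-space Wasserstein distance between a general diffusion on a finite metric graph and its Space-Time Markov Chain Approximation (STMCA).
The clocks of the two processes have the same compensator, and to compare them we need only a bound on the mean exit time from a cell.
The regularity of the diffusion follows from Dynkin's formula, applied to a test function that is constant near the vertices.
The argument also gives more. Every rate below $\frac14$ holds in every $p$-Wasserstein distance, in place of $\frac14\wedge\frac1p$, and the subdivision need not be symmetric at the vertices.
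The extension to absorbed diffusions improves in the same way.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_introduction}

Freidlin and Wentzell~\cite{FW} described diffusions on a metric graph by a generalized second-order operator on each edge and a transmission condition at each vertex.
Such a process may prefer some edges to others and may stick at vertices or at interior points.
In general it solves no classical stochastic differential equation, so it is natural to approximate it by random walks.
The results closest to this paper are the following.
\begin{enumerate}
\item On an interval, \'Etor\'e and Lejay~\cite{EL} introduced a walk on a grid whose holding times are conditional mean exit times. Anagnostakis, Lejay and Villemonais~\cite{ALV} extended it to general diffusions under the name STMCA, and proved every rate below $\frac14\wedge\frac1p$ in the $p$-Wasserstein distance.\footnote{A preprint version of~\cite{ALV} (hal-02897819) announced the order $\frac14$ for all $p$. We quote the published theorem.}
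\item For a different one-dimensional scheme, with a constant time step, Ankirchner, Kruse and Urusov~\cite{AKU} proved every path-space rate below $\frac14$ for all $p$.
\item On a star graph, Basti, Berry and Camilli~\cite{BBC} proved weak convergence of a chain with a constant time step, when the diffusion coefficient is constant on each edge.
\item On a finite metric graph, Anagnostakis~\cite[Theorem~2.13]{Ana} proved that the STMCA converges at every rate below $\frac14\wedge\frac1p$ in the thinness of the subdivision, provided the segments meeting at each vertex have comparable lengths.
\end{enumerate}

Our subject is the last theorem. The only proof we know of is the original one, which has three parts.
It first bounds the moments of exit times conditioned on the exit point, by solving a Dirichlet problem on a star.
It then conditions on the whole sequence of visited points to obtain an $L^2$ bound and a separate tail bound for the embedding times.
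Finally, it derives the regularity of the diffusion from the one-dimensional moment bounds of~\cite{AKU}.
This last part uses the time-change representation of~\cite{AnaWalsh}, a passage from Walsh to skew Brownian motion, and a decomposition of the path into a random number of star-graph segments.

We keep the coupling of~\cite{EL,ALV,Ana}, and also the plan of combining a clock estimate with H\"older continuity.
The three parts above are replaced by two observations.

First, a holding time of the STMCA is a conditional expectation of the true holding time.
Given the past, it has the same mean and, by Jensen's inequality, no larger moments.
Both clocks therefore concentrate around one predictable clock, and no conditioned exit time has to be estimated.
This removes the symmetry assumption.
The concentration bound is exponential, which removes the restriction $\alpha<\frac1p$ on the rate.

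Second, a function that is constant near a vertex satisfies every transmission condition there.
We replace a power of the distance by a smoothed staircase and apply Dynkin's formula and Gronwall's lemma.
This bounds the increments on the whole graph at once, without any one-dimensional moment bound as input.

The individual tools are known.
Lemma~\ref{lem_Kac} is the argument of Kac and Khas'minskii (see~\cite{FP,Kha}).
The supermartingale method of Section~\ref{sec_embedding} is standard~\cite{Fre,HRMS}.
Conditioned versions of the moment recursion and of the exponential moment bound appear in~\cite{ALV,Ana}.
Flattening a distance function at the vertices to remove vertex terms is used by Liu, Lin and Zhang~\cite{LLZ} for semilinear inequalities on metric graphs.
Here we do it at the scale $\sqrt t$, with steps adapted to the speed measure.

\subsection*{Paper Outline}
Section~\ref{sec_setting} gives the definitions, the theorems and the classical facts that we quote.
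Section~\ref{sec_exit} bounds exit times, Section~\ref{sec_embedding} compares the clocks, and Section~\ref{sec_regularity} proves H\"older continuity.
Section~\ref{sec_proof} deduces the theorems.
No result of~\cite{Ana,AnaWalsh,ALV,AKU} is used in the proofs.

\section{Framework and main results}
\label{sec_setting}

The setting is that of~\cite{Ana}.

\subsection{General diffusions on metric graphs}

Let $\Gamma=(V,E)$ be a finite connected metric graph without self-loops, with geodesic distance $d$.
Each edge $e$ is a copy of $[0,l_e]$ or of $[0,l_e)$, where $l_e=\infty$ is allowed in the second case. The closed endpoints are glued to form the vertices.
Points are written $\by=(e,y)$, and $E(\bv)$ is the set of edges at the vertex $\bv$.

Each edge carries a locally finite \emph{speed measure} $m_e$ that charges every nonempty open interval.
Each vertex carries a number $\rho_\bv\ge0$ and positive weights $(\beta^\bv_e)_{e\in E(\bv)}$ with sum $1$.
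For continuous functions $f,g$ on $\Gamma$, we write $\Lop f=g$ if $f''=2g\,m_e$, as distributions, in the interior of every edge.
The domain $\dom(\Lop)$ consists of the $f\in C_b(\Gamma)$ such that $\Lop f\in C_b(\Gamma)$ and
\begin{equation}
\label{eq_lateral}
\sum_{e\in E(\bv)}\beta^\bv_e\,\partial_ef(\bv)=\rho_\bv\,\Lop f(\bv),\qquad \bv\in V,
\end{equation}
where $\partial_ef(\bv)$ is the derivative along $e$ in the direction away from $\bv$.

The continuous strong Markov process $\mX$ with generator $\Lop$ (see~\cite[Theorem~3.1]{FW}) is called a general diffusion on \emph{natural scale on edges}, or an NSE diffusion.
Its filtration is $(\mc F_t)_{t\ge0}$, and $T_U$ is its exit time from an open set $U$.
We assume that its boundaries are natural or regular, with the regular ones included in $V$.
Thus $\mX$ stays in $\Gamma$ for all time.

We quote four classical facts.
\begin{enumerate}[label=(F\arabic*)]
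\item \label{F_Dynkin} \emph{Dynkin's formula.} For $f\in\dom(\Lop)$ and a bounded stopping time $\sigma$,
\[
\Esp_\bz[f(\mX_\sigma)]=f(\bz)+\Esp_\bz\Big[\int_0^\sigma\Lop f(\mX_s)\vd s\Big].
\]
\item \label{F_Green} \emph{Exit time from an interval} (see~\cite[Section~VII.3]{RY}). On an edge $e$, for $0<a<z<b<l_e$,
\[
\Esp_{(e,z)}[T_{(a,b)}]=2\int_{(a,b)}G_{a,b}(z,y)\,m_e(\rd y),\qquad
G_{a,b}(z,y)=\frac{(z\wedge y-a)(b-z\vee y)}{b-a}.
\]
\item \label{F_Ville} \emph{Maximal inequality.} A nonnegative supermartingale $(M_k)$ with $M_0=1$ satisfies $\Prob(\sup_kM_k>\lambda)\le1/\lambda$ for $\lambda>0$.
\item \label{F_Kolmogorov} \emph{Kolmogorov's criterion} (\cite[Theorem~A.10]{FV}, applied in the completion of $\Gamma$). Let $0<\theta<\frac12-\frac1q$. If a continuous $\Gamma$-valued process $\xi$ satisfies $\|d(\xi_s,\xi_t)\|_{L^q}\le M|t-s|^{1/2}$ on $[0,1]$, then its $\theta$-H\"older seminorm on $[0,1]$ has $L^q$ norm at most $C_{q,\theta}M$.
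\end{enumerate}

\subsection{Subdivisions of $\Gamma$}

A \emph{subdivision} $\Delta$ is given by a set $\sV\supseteq V$ with no accumulation point in $\Gamma$.
It is \emph{admissible} if $\sV$ meets the interior of every edge and approaches every open end, finite or infinite.
The \emph{cell} $U_\by$ centered at $\by\in\sV$ is the component of $\by$ in $\Gamma\setminus(\sV\setminus\{\by\})$.
An admissible subdivision has two kinds of cells, each with its own thinness $|U|_\mX$.
\begin{enumerate}
\item An \emph{edge cell} has its center outside $V$. It is a bounded interval $(a,b)$ of an edge $e$, and
\[
|U|_\mX=(b-a)\,m_e((a,b)).
\]
\item A \emph{vertex cell} has its center at some $\bv\in V$. It is a star with arms of lengths $u_e<l_e$, and
\[
|U|_\mX=\sum_{e\in E(\bv)}\Big(\frac{\rho_\bv u_e}{\beta^\bv_e}+u_e\,\widehat m_e((0,u_e))\Big),
\]
where $\widehat m_e$ is $m_e$ written in the coordinate that starts from $\bv$.
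\end{enumerate}
The edge cells cover $\Gamma\setminus V$.
The \emph{thinness quantifier} $|\Delta|_\mX$ is the supremum of $|U|_\mX$ over all cells.
A subdivision is \emph{covering} if it is admissible and $|\Delta|_\mX<\infty$.

\subsection{The Space-Time Markov Chain Approximation}

For $\by,\bz\in\sV$ and $U=U_\by$, put
\[
\fp_{\by,\bz}=\Prob_\by(\mX_{T_U}=\bz),\qquad
\ft_{\by,\bz}=\Esp_\by[T_U\mid\mX_{T_U}=\bz]\quad\text{if }\fp_{\by,\bz}>0.
\]

\begin{definition}
\label{def_STMCA}
Let $(Y_k)_{k\ge0}$ be a Markov chain with transition probabilities $\fp$, where $Y_0$ has the law of the first point of $\sV$ visited by $\mX$.
Put $S_k=\sum_{j=1}^k\ft_{Y_{j-1},Y_j}$.
The \emph{STMCA} of $\mX$ on $\Delta$ is the process given by $\sX_t=Y_k$ for $S_k\le t<S_{k+1}$.
\end{definition}

\subsection{Main result (convergence rate)}

The distance $\mc W^p_T$ between two laws of processes is the infimum of $\|\sup_{t\le T}d(\xi_t,\xi'_t)\|_{L^p}$ over their couplings $(\xi,\xi')$.
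As in~\cite{Ana}, we assume one of two conditions.

\begin{condition}
\label{cond_Lp}
For all $q\ge1$ and $T>0$ there is a constant $c$ such that
\[
\|d(\mX_s,\mX_t)\|_{L^q(\Prob_\bx)}\le c\,(1+x)\sqrt{t-s},\qquad \bx=(e,x)\in\Gamma,\quad 0\le s\le t\le T.
\]
\end{condition}

\begin{condition}
\label{cond_speed}
There are $k_1>0$ and $k_2\ge0$ such that $m_e(\rd y)\ge k_1(1+k_2y^2)^{-1}\vd y$ on every edge $e$.
\end{condition}

\begin{theorem}
\label{thm_main}
Let $\mX$ be an NSE diffusion on $\Gamma$ with only natural and regular boundaries, satisfying Condition~\ref{cond_Lp} or Condition~\ref{cond_speed}.
For all $T>0$, $p\ge1$ and $\alpha\in(0,\frac14)$ there are $C,h_0>0$ such that
\[
\mc W^p_T\big(\law(\mX),\law(\sX)\big)\le C\,(1+x)\,|\Delta|_\mX^{\alpha}
\]
for every starting point $\bx=(e,x)$ and every covering subdivision $\Delta$ with $|\Delta|_\mX\le h_0$.
\end{theorem}

This contains~\cite[Theorem~2.13]{Ana}, which also assumes $\alpha<\frac1p$ and $\varepsilon\le u_e/u_{e'}\le1/\varepsilon$ in every vertex cell, and whose constants depend on $\varepsilon$.

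We also treat the absorbed setting of~\cite[Theorem~2.16]{Ana}.
There a set $\mc A$ of accessible finite endpoints is included in $\Gamma$ and in $V$, and the process is stopped on reaching $\mc A$.
Condition~\eqref{eq_lateral} is not imposed on $\mc A$, and the speed measures may have infinite mass near $\mc A$.
Fact~\ref{F_Green} still holds, and so does~\ref{F_Dynkin} for functions vanishing near $\mc A$.
Subdivisions are those of the enlarged graph, and the STMCA is also stopped on $\mc A$.
A cell is \emph{active} if its center is not in $\mc A$.
For an edge cell $U=(a,b)$ put
\[
\Theta(U)=2\int_{(a,b)}G_{a,b}(y,y)\,m_e(\rd y).
\]
Let $h^\partial_\Delta$ be the supremum of $\Theta(U)$ over edge cells and of $|U|_\mX$ over active vertex cells.

\begin{theorem}
\label{thm_absorbing}
Let $\mX$ be a continuous, non-explosive NSE diffusion absorbed on $\mc A$, whose other boundaries are natural or regular. Assume Condition~\ref{cond_Lp}.
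Then the conclusion of Theorem~\ref{thm_main} holds, with $h^\partial_\Delta$ in place of $|\Delta|_\mX$, for all admissible subdivisions with $h^\partial_\Delta\le h_0$.
\end{theorem}

Until Section~\ref{subsec_absorbing} we take $\mc A=\emptyset$.

\section{On exit times}
\label{sec_exit}

The thinness of the subdivision enters the proof only through the following bound.

\begin{proposition}
\label{prop_exit}
For every cell $U$ and every $\bz\in U$, we have $\Esp_\bz[T_U]\le2|U|_\mX$.
For an edge cell we also have $\Esp_\bz[T_U]\le\Theta(U)$.
\end{proposition}

Our test functions, here and in Section~\ref{sec_regularity}, are built from smoothed steps.

\begin{lemma}
\label{lem_step}
Let $I=(a,b)$ be a bounded interval, and let $m$ be a locally finite measure on $I$ that charges every nonempty open subinterval.
There is a function $\phi_I:\mathbb R\to[0,1]$, equal to $0$ near $(-\infty,a]$ and to $1$ near $[b,\infty)$, such that $\phi_I''=2g\,m$ with $g\in C_c(I)$.
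If $m(\rd y)\ge\lambda\vd y$ on $I$ for some $\lambda>0$, then $|g|\le25/(\lambda|I|^2)$.
\end{lemma}

\begin{proof}
Cut $I$ into five intervals of length $\ell=|I|/5$.
Let $\psi_1$ and $\psi_2$ be the symmetric tent functions on the second and the fourth, scaled to have $m$-integral $1$. Put
\[
u(y)=\int_a^y\int_{(a,s]}(\psi_1-\psi_2)\vd m\vd s.
\]
Then $u'\ge0$, with $u'=0$ on the first and last intervals and $u'=1$ on the third.
Hence $u(b)\ge\ell$, and we take $\phi_I=u/u(b)$ and $g=(\psi_1-\psi_2)/(2u(b))$.
If $m(\rd y)\ge\lambda\vd y$, the tents have height at most $2/(\lambda\ell)$, so $|g|\le1/(\lambda\ell^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_exit}]
Let $U=(a,b)$ be an edge cell.
For $a<a'<b'<b$ we have $G_{a',b'}(z,y)\le G_{a',b'}(y,y)\le G_{a,b}(y,y)\le(b-a)/4$.
Applying~\ref{F_Green} on $(a',b')$ and letting this interval increase to $U$ gives $\Esp_\bz[T_U]\le\Theta(U)\le|U|_\mX/2$.

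Now let $U$ be centered at $\bv\in V$, and use coordinates starting from $\bv$.
For $e\in E(\bv)$ fix $u_e<c_e<c_e'<l_e$.
Choose a continuous function $g_e$, equal to $1$ on $[0,u_e]$ and to $0$ beyond $c_e$, with $\rho_\bv+2\int_{(0,c_e)}g_e\vd\widehat m_e=0$.
The last condition is met by subtracting a multiple of a tent function supported in $(u_e,c_e)$.
Then
\[
f_e(y)=\rho_\bv\,y+2\int_0^y\int_{(0,s]}g_e\vd\widehat m_e\vd s
\]
is constant beyond $c_e$.
Set $f=f_e-f_e(c_e)\phi_{(c_e,c'_e)}$ on each $e\in E(\bv)$, and $f=0$ on the other edges.
This function has compact support and vanishes near all other vertices.
On $U$ we have $\Lop f=1$, and $\partial_ef(\bv)=\rho_\bv$ for every $e\in E(\bv)$. So~\eqref{eq_lateral} holds and $f\in\dom(\Lop)$.
On $\overline U$,
\[
0\le f\le\max_{e\in E(\bv)}\big(\rho_\bv u_e+2u_e\widehat m_e((0,u_e))\big)\le2|U|_\mX.
\]
By~\ref{F_Dynkin}, $\Esp_\bz[t\wedge T_U]\le2|U|_\mX$. Let $t\to\infty$.
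\end{proof}

A uniform bound on the mean controls all higher moments.

\begin{lemma}
\label{lem_Kac}
If $\Esp_\bz[T_U]\le h$ for all $\bz\in U$, then $\Esp_\bz[T_U^n]\le n!\,h^{n-1}\Esp_\bz[T_U]$ for all $\bz\in U$ and $n\ge1$.
\end{lemma}

\begin{proof}
Write $T_U^{n+1}=(n+1)\int_0^{T_U}(T_U-t)^n\vd t$. By the Markov property at time $t$ and induction on $n$,
\[
\Esp_\bz[T_U^{n+1}]=(n+1)\Esp_\bz\Big[\int_0^{T_U}\Esp_{\mX_t}[T_U^n]\vd t\Big]\le(n+1)!\,h^n\Esp_\bz[T_U].\qedhere
\]
\end{proof}

\section{Embedding and properties}
\label{sec_embedding}

Fix a starting point $\bx$ and a covering subdivision $\Delta$. Define
\[
\tau_0=\inf\{t\ge0:\mX_t\in\sV\},\qquad Y_k=\mX_{\tau_k},\qquad
\tau_{k+1}=\inf\{t\ge\tau_k:\mX_t\notin U_{Y_k}\}.
\]
These times are finite by Proposition~\ref{prop_exit}.
They tend to infinity: on a bounded time interval the path is uniformly continuous and meets finitely many points of $\sV$, while $Y_{k+1}\ne Y_k$.
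By the strong Markov property, $(Y_k)$ is the chain of Definition~\ref{def_STMCA}.
With $S_k$ as in that definition, we may therefore realize the STMCA as
\begin{equation}
\label{eq_coupling}
\sX_t=\mX_{\tau_{K(t)}},\qquad K(t)=\max\{k\ge0:S_k\le t\}.
\end{equation}

\begin{proposition}
\label{prop_clock}
Let $0<h\le\frac1{16}$, and suppose that $\Esp_\bz[T_U]\le h$ for all cells $U$ and all $\bz\in U$.
Then $S_k\to\infty$ almost surely. Moreover, there is a random variable $\zeta\ge0$, with $\Prob_\bx(\zeta>r)\le6e^{-r}$ for all $r\ge0$, such that almost surely
\[
|\tau_{K(t)}-t|\le\sqrt h\,(1+8t+5\zeta)\qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
Let $\mc G_k=\mc F_{\tau_k}$, $\delta_k=\tau_k-\tau_{k-1}$ and $\wt\delta_k=S_k-S_{k-1}$. Put
\[
\mu_k=\Esp_\bx[\delta_k\mid\mc G_{k-1}]\le h,\qquad \Lambda_k=\mu_1+\dots+\mu_k.
\]
By the strong Markov property, $\wt\delta_k=\Esp_\bx[\delta_k\mid\mc G_{k-1}\vee\sigma(Y_k)]$.
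Lemma~\ref{lem_Kac} and Jensen's inequality thus give, both for $\xi=\delta_k$ and for $\xi=\wt\delta_k$,
\begin{equation}
\label{eq_moments}
\Esp_\bx[\xi\mid\mc G_{k-1}]=\mu_k,\qquad \Esp_\bx[\xi^n\mid\mc G_{k-1}]\le n!\,h^{n-1}\mu_k\quad(n\ge2).
\end{equation}
Expanding the exponential, we get
\[
\Esp_\bx\big[e^{\pm\xi/\sqrt h}\mid\mc G_{k-1}\big]
\le1\pm\frac{\mu_k}{\sqrt h}+\mu_k\sum_{n\ge2}h^{n/2-1}
\le\exp\Big(\pm\frac{\mu_k}{\sqrt h}+2\mu_k\Big).
\]
Hence the four processes
\[
\exp\Big(\pm\frac{S_k-\Lambda_k}{\sqrt h}-2\Lambda_k\Big),\qquad
\exp\Big(\pm\frac{\tau_k-\tau_0-\Lambda_k}{\sqrt h}-2\Lambda_k\Big)
\]
are $(\mc G_k)$-supermartingales started at $1$.
Also, $\tau_0$ is at most the exit time from a cell containing $\bx$, so Lemma~\ref{lem_Kac} gives $\Esp_\bx[e^{\tau_0/\sqrt h}]\le\sum_{n\ge0}h^{n/2}\le2$.
Let $e^\zeta$ be the largest of $e^{\tau_0/\sqrt h}$ and the suprema of the four supermartingales.
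By~\ref{F_Ville} and Markov's inequality, $\Prob_\bx(\zeta>r)\le6e^{-r}$. By the definition of $\zeta$,
\begin{equation}
\label{eq_two_clocks}
|S_k-\Lambda_k|\le\sqrt h\,(2\Lambda_k+\zeta),\qquad
|\tau_k-\Lambda_k|\le\sqrt h\,(2\Lambda_k+2\zeta),\qquad k\ge0.
\end{equation}

The rest is deterministic.
Since $\sqrt h\le\frac14$, the first inequality gives $\Lambda_k\le2S_k+\zeta/2$.
Since $\tau_k\to\infty$, the second gives $\Lambda_k\to\infty$. Hence $S_k\to\infty$.
Now let $k=K(t)$, so that $S_k\le t<S_{k+1}$.
The first inequality at $k$ and at $k+1$, together with $\Lambda_{k+1}\le\Lambda_k+h$, gives
\[
|t-\Lambda_k|\le h+\sqrt h\,(2\Lambda_k+2h+\zeta)\le\sqrt h\,(1+2\Lambda_k+\zeta).
\]
Add the second inequality of~\eqref{eq_two_clocks} and use $\Lambda_k\le2t+\zeta/2$.
\end{proof}

\section{Regularity estimates}
\label{sec_regularity}

Fix $o\in V$. Let $l_*$ be the largest finite edge length, or $0$ if there is none, and put
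\[
w(\by)=1+l_*+d(o,\by).
\]
This weight is $1$-Lipschitz, and $1+y\le w(e,y)\le C_\Gamma(1+y)$ for a constant $C_\Gamma$.
The time $\tau_{K(t)}$ is unbounded, so we prove a H\"older estimate on the whole half-line.

\begin{proposition}
\label{prop_Holder}
Assume Condition~\ref{cond_Lp} or Condition~\ref{cond_speed}, and let $q\ge1$ and $\theta\in(0,\frac12)$.
There are $C,\gamma>0$ such that, for every $\bx\in\Gamma$, $\Prob_\bx$-almost surely,
\[
d(\mX_s,\mX_t)\le Z\,e^{\gamma t}(t-s)^\theta\qquad\text{for all }0\le s\le t,
\]
where $Z$ is a random variable with $\|Z\|_{L^q(\Prob_\bx)}\le Cw(\bx)$.
\end{proposition}

\subsection{A short-time bound}

\begin{lemma}
\label{lem_short}
Under either condition, for every $q\ge1$ there is a constant $c_q$ such that
\[
\|d(\bz,\mX_t)\|_{L^q(\Prob_\bz)}\le c_q\,w(\bz)\sqrt t,\qquad\bz\in\Gamma,\quad0<t\le1.
\]
\end{lemma}

\begin{proof}
Under Condition~\ref{cond_Lp} this is immediate, so assume Condition~\ref{cond_speed}.
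Then $m_e(\rd y)\ge\kappa\,w(e,y)^{-2}\vd y$ with $\kappa=k_1/(1\vee k_2)$.

Put $r=\sqrt t$.
Cut each finite edge into $\lceil1/r\rceil$ equal pieces.
On an infinite edge we have $w(e,y)=w(e,0)+y$, and we cut at the points where $w=(1+r)^jw(e,0)$, $j\ge1$.
Every piece $I$ then satisfies
\begin{equation}
\label{eq_pieces}
c\,r\,w(\by)\le|I|\le r\,w(\by),\qquad\by\in I,
\end{equation}
where $c>0$ depends only on $\Gamma$ and $o$.
By the left inequality, $m_e(\rd y)\ge\kappa c^2r^2|I|^{-2}\vd y$ on $I$. So the step of Lemma~\ref{lem_step} satisfies $|\Lop\phi_I|\le25/(\kappa c^2t)$ on $I$.

Fix $\bz\in\Gamma$ and $n\ge1$, and put
\[
D(\by)=r\,w(\bz)+d(\bz,\by),\qquad F=(D\wedge n)^q.
\]
These functions extend by continuity to the finite open ends.
Since $r\le1$, we have $D(\by)\ge r\,w(\by)\ge|I|$ for $\by\in I$.
As $D$ is $1$-Lipschitz, it varies by a factor of at most $2$ on each piece. Hence $F$ varies by a factor of at most $2^q$.
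On the piece $I$ with endpoints $a<b$, define
\[
f=F(a)+\big(F(b)-F(a)\big)\phi_I .
\]
There $f$ lies between $F(a)$ and $F(b)$, so $|F(b)-F(a)|\le2^qf$. Thus, on all of $\Gamma$,
\[
2^{-q}F\le f\le2^qF,\qquad|\Lop f|\le\frac Bt\,f,\qquad\text{where }B=\frac{25\cdot2^q}{\kappa c^2}.
\]
The function $f$ is bounded, and it is constant near every cut point and every vertex.
Hence $\Lop f\in C_b(\Gamma)$, both sides of~\eqref{eq_lateral} vanish, and $f\in\dom(\Lop)$.
By~\ref{F_Dynkin} and Gronwall's lemma on $[0,t]$, we get $\Esp_\bz[f(\mX_t)]\le e^Bf(\bz)$. Therefore
\[
\Esp_\bz\big[(d(\bz,\mX_t)\wedge n)^q\big]\le\Esp_\bz[F(\mX_t)]\le4^qe^BF(\bz)\le4^qe^B\big(w(\bz)\sqrt t\,\big)^q.
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_Holder}}

Increasing $q$ if necessary, we may assume $\theta<\frac12-\frac1q$.
All norms below are in $L^q(\Prob_\bx)$.
By Lemma~\ref{lem_short} and the Markov property,
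\[
\|d(\mX_s,\mX_{s+u})\|\le c_q\,\|w(\mX_s)\|\sqrt u,\qquad s\ge0,\quad0\le u\le1.
\]
Since $w$ is $1$-Lipschitz, $\|w(\mX_{s+u})\|\le R\,\|w(\mX_s)\|$ with $R=1+c_q$.
Iterating, as in~\cite[Lemma~6.1]{Ana}, we get $\|w(\mX_s)\|\le R^nw(\bx)$ for $s\le n$.
By~\ref{F_Kolmogorov}, the $\theta$-H\"older seminorm $H_n$ of $\mX$ on $[n-1,n]$ satisfies $\|H_n\|\le C'R^nw(\bx)$, where $C'=C_{q,\theta}c_q$.
Put
\[
Z=\sum_{n\ge1}(2R)^{1-n}H_n,\qquad\gamma=\log(2R).
\]
Then $\|Z\|\le2RC'w(\bx)$. Splitting $[s,t]$ at the integers gives
\[
d(\mX_s,\mX_t)\le(t-s)^\theta\sum_{1\le n\le t+1}H_n\le Z\,e^{\gamma t}(t-s)^\theta,
\]
as required.\qed

\section{Convergence}
\label{sec_proof}

\subsection{Proof of Theorem~\ref{thm_main}}
\label{subsec_proof}

Take $Z$ and $\gamma$ from Proposition~\ref{prop_Holder}, with $\theta=2\alpha$ and $q=2p$.
Put $h=2|\Delta|_\mX$, and choose $h_0$ so that $\sqrt{2h_0}=\frac14\wedge\frac1{20p\gamma}$.
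If $|\Delta|_\mX\le h_0$, then Proposition~\ref{prop_exit} shows that Proposition~\ref{prop_clock} applies.

Let $\Xi=1+8T+5\zeta$.
For $t\le T$, the times $t$ and $\tau_{K(t)}$ differ by at most $\sqrt h\,\Xi$, and both are at most $T+\sqrt h\,\Xi$.
In the coupling~\eqref{eq_coupling} we thus have
\[
\sup_{t\le T}d(\mX_t,\sX_t)\le Z\,e^{\gamma(T+\sqrt h\,\Xi)}\big(\sqrt h\,\Xi\big)^{2\alpha}
\le e^{\gamma T}h^\alpha\,Z\,\Xi^{1/2}e^{\Xi/(20p)}.
\]
By the Cauchy--Schwarz inequality,
\[
\mc W^p_T\big(\law(\mX),\law(\sX)\big)\le e^{\gamma T}h^\alpha\,\|Z\|_{L^{2p}(\Prob_\bx)}\,\Esp_\bx\big[\Xi^pe^{\Xi/10}\big]^{1/(2p)}.
\]
Since $e^{\Xi/10}=e^{(1+8T)/10}e^{\zeta/2}$ and $\Prob_\bx(\zeta>r)\le6e^{-r}$, the last factor is bounded in terms of $p$ and $T$ alone.
Finally, $\|Z\|_{L^{2p}(\Prob_\bx)}\le CC_\Gamma(1+x)$.\qed

\subsection{Proof of Theorem~\ref{thm_absorbing}}
\label{subsec_absorbing}

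The proof of Proposition~\ref{prop_exit} applies to every active cell, because its test function vanishes near $\mc A$.
So all mean exit times from active cells are at most $h=2h^\partial_\Delta$.
Either $\tau_0=0$, or $\bx$ lies in an edge cell, which is active.

When $Y_{k-1}\in\mc A$, define $\tau_k=\tau_{k-1}+h$ and $S_k=S_{k-1}+h$.
Then $Y_k=Y_{k-1}$, so~\eqref{eq_coupling} realizes the absorbed STMCA, and $\tau_k\to\infty$ still holds.
These added steps have $\delta_k=\wt\delta_k=\mu_k=h$, so they satisfy~\eqref{eq_moments}.
Hence Proposition~\ref{prop_clock} holds with the same proof.
Under Condition~\ref{cond_Lp}, the proof of Proposition~\ref{prop_Holder} uses only continuity and the Markov property.
Section~\ref{subsec_proof} now applies with this value of $h$.\qed

\begin{remark}
Let $|\Delta|$ be the maximum cell size.
For adapted subdivisions, that is, those with $|\Delta|_\mX\le C_0|\Delta|^2$ or $h^\partial_\Delta\le C_0|\Delta|^2$, the theorems give every rate below $\frac12$ in $|\Delta|$, for all $p$.
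The corresponding threshold in~\cite{Ana} is $\frac12\wedge\frac2p$.
\end{remark}

\section{Conclusion}
\label{sec_conclusion}

The convergence rate of the STMCA follows from two estimates on the diffusion: a bound on mean exit times (Proposition~\ref{prop_exit}) and a bound on short-time displacements (Lemma~\ref{lem_short}).
The vertex parameters play no role in the second.
As a result, under Condition~\ref{cond_speed}, the constants in Theorem~\ref{thm_main} depend only on $\Gamma$, $k_1$, $k_2$, $p$, $\alpha$ and $T$.
The explicit transition formulas of~\cite{Ana} are still needed to implement the scheme, though not to prove that it converges.
We do not claim that the exponent $\frac14$ is optimal, since a coupling other than the embedding may do better.

\end{document}
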